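\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tHD}{tHD}

\title[Undecidability and Lipschitz maps onto cubes]
{The existence of a Lipschitz map onto a cube is undecidable for self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $2\le k<n$ no algorithm can decide whether a self-affine
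subset of $\R^n$ has a Lipschitz map onto the $k$-dimensional cube. This holds
even for Ahlfors $k$-regular sets defined by rational diagonal maps with
non-overlapping images. The problem is $\Sigma^0_2$-complete, so the
characterization problem of Keleti, M\'ath\'e and Zindulka has no solution of
lower logical complexity than the definition.

As applications we get self-affine sets of positive and finite $k$-dimensional
Hausdorff measure all of whose Lipschitz images in $\R^k$ are null, and a
self-affine set that has a Lipschitz map onto a square if and only if ZFC is
consistent. We also show that Urba\'nski's transfinite Hausdorff dimension is
not computable.
\end{abstract}

\keywords{Lipschitz map, Hausdorff measure, self-affine set, Ahlfors regular,
undecidable, ZFC, transfinite Hausdorff dimension}

\maketitle

\section{Introduction}

How can one tell whether the cube $[0,1]^k$ is a Lipschitz image of a given
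compact metric space $X$? Keleti, M\'ath\'e and Zindulka \cite{KMZ} proved,
using a theorem of Mendel and Naor \cite{MN}, that it always is when the
Hausdorff dimension of $X$ exceeds $k$. It never is when the Hausdorff measure
$\iH^k(X)$ is zero. Finding a characterization that covers the remaining spaces
is the first open problem of \cite{KMZ}.

For $X\subset\R^k$ the condition $\iH^k(X)>0$ is the answer. This question of
Laczkovich was settled by Preiss for $k=2$ (see \cite{ACP,Mat}), and recently by
G\'asp\'ar \cite{Gas} for every $k$. The same condition is the answer for
ultrametric spaces and, more generally, for monotone spaces \cite{KMZ}. It is
not the answer in general: disproving a conjecture of Kolmogorov \cite{Kol},
Vitushkin, Ivanov and Melnikov \cite{VIM} (see also \cite{Kel}) found a planar
compact set of positive length whose Lipschitz images in $\R$ are all null.

We show that there is no effective characterization, even for a very small and
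classical family of Euclidean sets.

\begin{definition}
A \emph{sponge} in $\R^n$ is the attractor of finitely many affine contractions
of $[0,1]^n$ into itself whose coefficients are rational, whose linear parts are
invertible and diagonal, and whose images have disjoint interiors.

A compact set $X$ is \emph{Ahlfors $k$-regular} if it carries a Borel measure
$\mu$ such that $C^{-1}r^k\le\mu(B(x,r))\le Cr^k$ for some $C$ and all $x\in X$,
$0<r\le1$. In this case $\mu$ is comparable to $\iH^k$ on $X$, and so
$0<\iH^k(X)<\infty$.
\end{definition}

\begin{theorem}\label{t:undec}
Let $2\le k<n$. No algorithm decides, from the list of defining maps, whether an
Ahlfors $k$-regular sponge in $\R^n$ has a Lipschitz map onto $[0,1]^k$.
\end{theorem}

This follows from a more precise statement, which is our main result.

\begin{theorem}\label{t:main}
From any Turing machine $\M$ one can compute an Ahlfors $2$-regular sponge
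$X\subset\R^3$ such that the following hold for every $k\ge2$.
\begin{enumerate}
\item[(i)] If $\M$ halts on only finitely many inputs, then $X\times[0,1]^{k-2}$
has a Lipschitz map onto $[0,1]^k$.
\item[(ii)] If $\M$ halts on infinitely many inputs, then every Lipschitz image of
$X\times[0,1]^{k-2}$ in $\R^k$ is Lebesgue null.
\end{enumerate}
Moreover, for almost every $t\in[0,1]$ the section $Y_t=\{z\in\R^2:(t,z)\in X\}$
is Ahlfors $1$-regular, has a Lipschitz map onto $[0,1]$ in case \textup{(i)},
and has only null Lipschitz images in $\R$ in case \textup{(ii)}.
\end{theorem}

Case (ii) provides Ahlfors regular counterexamples to Kolmogorov's conjecture in
the plane, and self-affine counterexamples to its analogue in each dimension
$k\ge2$. We know of no earlier self-affine example.

By compactness, a Lipschitz map onto the cube exists if and only if \emph{some}
Lipschitz constant works for \emph{all} finite approximations of the set. In
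Section~\ref{s:cor} we deduce from Theorem~\ref{t:main} that these two
quantifiers can be neither removed nor interchanged by any reformulation: the
problem is $\Sigma^0_2$-complete. In particular, it cannot be characterized by
the presence or the absence of recognizable finite configurations, nor by the
positivity or the vanishing of a computable quantity. In the same section we
give the applications to ZFC and to the transfinite Hausdorff dimension.

The idea of the construction is the following. The digits of $t$ act as
instructions for building the section $Y_t$. They make two polygonal arcs grow
towards a line from opposite sides. The ends of the arcs stay level with each
other only while the instructions describe a correct computation. A further
instruction makes one arc rebound from the line and start three new copies of the
process. In case (i) each rebound leaves a gap between the two arcs that is
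comparable to the mass of what follows. Then the distribution function of the
natural measure is Lipschitz, as it is on the monotone spaces of \cite{KMZ}. In
case (ii) the gaps can be negligible. Then ternary trees of every depth appear
near almost every point, and they force unbounded multiplicity.

The use of Post's correspondence problem \cite{Post} for self-affine sets goes
back to Dube \cite{Dube}. Jolivet and Kari \cite{JK} used it to prove that having
empty interior is undecidable for graph-directed self-affine sets. Our argument
about ternary trees is a variant of a classical one from graph searching
\cite{Par}; see \cite{CS} for the related fact that trees of linear growth can
have large bandwidth. The passage from an image of positive measure to a map of
bounded multiplicity on a tangent set follows David and Semmes \cite{DS}.

\section{A computation can be written into a sponge}\label{s:constr}

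Fix a Turing machine $\M$. We write $\lesssim$ for inequalities that hold up to a
factor depending only on $\M$. The length of a word $\xi$ is $|\xi|$, and $\theta$
is the left shift on sequences.

\subsection*{Words}
Consider finite alphabets $\Gamma=\{0,1,\dots,\gamma\}$ and $\Sigma$, and nonempty
words $v_*$, $u_a$, $v_a$ $(a\in\Sigma)$ over $\Gamma$. For a word
$w=a_1\dots a_j$ over $\Sigma$ let
\[
u(w)=u_{a_1}\dots u_{a_j},\qquad v(w)=v_*v_{a_1}\dots v_{a_j}.
\]
Call $w$ \emph{consistent} if one of $u(w)$, $v(w)$ is a prefix of the other. The
next lemma is a variant of the usual reduction to Post's problem.

\begin{lemma}\label{l:words}
From $\M$ one can compute such alphabets and words with the following properties.
\begin{enumerate}
\item[(a)] If $w$ is consistent, then $v(w)=u(w)\xi$, where $\xi$ has a nonzero
letter.
\item[(b)] In case \textup{(i)} there is an $N$ such that for no consistent $w$
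does $v(w)$ contain $N$ consecutive zeros.
\item[(c)] In case \textup{(ii)}, for every $m$ there is a $w$ such that $u(w)0^m$
is a prefix of $v(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine that never stops and simulates $\M$ on all
inputs in parallel. Let it keep a block of zeros whose length is the number of
halting inputs found so far, and use the symbol $0$ for nothing else. Write its
configurations $C_0,C_1,\dots$ as words with two end markers and one state symbol
between them. Then $C_{j+1}$ arises from $C_j$ by one of finitely many rules
$\xi\to\zeta$, where $\xi$ is the three-letter subword centred at the state symbol
and $\zeta$ is determined by $\xi$. Let $\Gamma$ consist of all these symbols and
a separator $\#\ne0$, and put $v_*=C_0\#$. The pairs $(u_a,v_a)$ are the rules
$(\xi,\zeta)$ and the pairs $(c,c)$, where $c\in\Gamma$ is not a state symbol.

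The word $v(w)$ always has one more $\#$ than $u(w)$, which gives (a). Suppose
that $u(w)=C_0\#\dots C_{j-1}\#$ and $v(w)=u(w)C_j\#$, as is the case for the empty
word and $j=0$. A consistent continuation of $w$ has to append $C_j\#$ to $u(w)$.
It must do so letter by letter, except that the state symbol can be passed only
by the unique applicable rule. If it gets to the end, then it has appended
$C_{j+1}\#$ to $v(w)$. So for consistent $w$ the word $v(w)$ is some
$C_0\#\dots C_j\#$ followed by a prefix of $C_j$ or of $C_{j+1}$. This gives (b).
In case (ii) some $C_j$ contains $0^{m+2}$. The middle $m$ zeros are copied one by
one, and stopping just before them gives (c).
\end{proof}

Add a new letter $\star$ to $\Sigma$ and identify $\Sigma\cup\{\star\}$ with
$\{1,\dots,\ell\}$. Put $\eta=1/(40\ell)$ and fix an integer
$b\ge\max(1000(\gamma+1),20/\eta)$. For $c\in\Gamma$ let
\[
h_c(y)=\tfrac12+(y-\tfrac12+2c)/b,
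\]
and for $\xi=c_1\dots c_j$ let $h_\xi=h_{c_1}\circ\dots\circ h_{c_j}$. The intervals
$h_c([0,1])$ lie in $[0.49,0.51]$ and are at least $1/b$ apart. Hence
\begin{equation}\label{e:digits}
\dist\bigl(h_\xi([0,1]),h_\zeta([0,1])\bigr)\ge b^{-j}
\quad\text{if $\xi$ and $\zeta$ differ in the $j$-th letter.}
\end{equation}
Note also that $h_0(1/2)=1/2$.

Let $U=[0,1]^2$, $e=(1/2,1)$ and $p=(1,1/2)$. Define
\[
H_\xi(z_1,z_2)=\bigl(1-b^{-|\xi|}(1-z_1),\,h_\xi(z_2)\bigr),\qquad
R(z_1,z_2)=(2-z_1,z_2).
\]
Then $H_{\xi\zeta}=H_\xi H_\zeta$. The square $H_\xi(U)$ rests on the right side of
$U$, and $R$ is the reflection in that side.

\subsection*{Patterns}
A \emph{pattern} is an ordered list of squares $\phi(U)\subset U$ whose sides add
up to $1$, each given together with a similarity $\phi$ with diagonal linear part.
Our patterns are built from a few special squares, called \emph{tips}, and from
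polygonal paths whose segments go in the four diagonal directions NE, NW, SE, SW.
The \emph{entry} of a tip $\phi(U)$ is the point $\phi(e)$. Lengths of paths are
measured in the maximum norm; all other distances are Euclidean.

\smallskip
\emph{The straight pattern} consists of the path from $(0,0)$ to $(1,1)$.

\smallskip
\emph{The writing pattern} of a word $\xi\in\{u_a,v_a:a\in\Sigma\}$ consists of a
path from $e$ to $H_\xi(e)$, followed by the tip $H_\xi(U)$. With
$\rho=b^{-|\xi|}$ and $h=h_\xi(1)$, the path has five segments, with directions
SE, SW, SE, NE, SE and lengths
\[
\kappa,\quad \frac{1-\rho}4,\quad \kappa,\quad \frac{h-\rho}2,\quad \kappa,
\qquad\text{where }3\kappa=\frac{1-\rho}4+\frac{1-h}2.
\]
Its total length is $1-\rho$. It is a simple path, as its vertices are close to
$(\frac12,1)$, $(\frac23,\frac56)$, $(\frac5{12},\frac7{12})$,
$(\frac7{12},\frac5{12})$, $(\frac56,\frac23)$, $(1,\frac12)$.

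\smallskip
\emph{The branching pattern} has three \emph{pairs} of tips
$\alpha_l(U),\beta_l(U)$, $l=1,2,3$. Here
\[
o=(\tfrac45,\tfrac3{10}),\quad e_l=o+(\tfrac l{50},-\tfrac1{50}),\quad
\alpha_l(z)=e_l+(z-e)/b,\quad \beta_l=\alpha_lRH_{v_*}.
\]
The pattern starts with the path $e\to p\to o\to e_1$. Then, for each $l$, come
$\alpha_l(U)$, $\beta_l(U)$ and, if $l<3$, a path from $\beta_l(e)$ to $e_{l+1}$
made of a NE and a SE segment. The lengths and the sides add up to less than $1$.
Everything from $o$ onwards lies in the rectangle
$Q=[0.79,0.87]\times[0.27,0.31]$, and
\begin{equation}\label{e:Q}
\dist(Q,\partial U\cup[e,p])>1/10.
\end{equation}

Now let $\sigma\le1/b$ be the reciprocal of a large and sufficiently divisible
integer. Cut all paths into pieces of length $\sigma$, at least two on each
segment. Replace each piece by the square $\phi(U)$ having it as a diagonal, with
endpoints $\phi(0,0)$ and $\phi(1,1)$. These squares are the \emph{steps}. If an
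endpoint of the piece is a turning point of the path or the entry of a tip, we
choose it as $\phi(0,0)$. Otherwise $\phi(0,0)$ is the earlier endpoint.

The square $V=[0.1,0.2]\times[0.8,0.9]$ is so far unused. We complete the branching
pattern to total side $1$ by appending disjoint squares of side $\sigma$ in $V$.
\emph{The dust pattern} consists of $1/\sigma$ disjoint squares of side $\sigma$ in
$V$. Each square of the other patterns also gets a \emph{spare}: a square of the
same size in $V$, disjoint from all other squares and spares of its pattern. If
$\sigma$ is small enough, then there is room for all this, and the following hold.
(A suitable $\sigma$ can be found by search.)

\begin{enumerate}
\item[(P1)] The squares of a pattern have disjoint interiors, and only consecutive
ones can meet. Two that meet form either a pair or a \emph{joint}. A joint consists
of two adjacent steps of a path, or of a tip and the step at its entry.
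\item[(P2)] Only the following squares meet $\partial U$: the first and the last
step of the straight pattern; the first step of a writing or branching pattern,
which meets only the top side; the tip of a writing pattern and the two steps at
$p$ in the branching pattern, which meet only the right side.
\end{enumerate}

For each pattern, divide $[0,1]$ into consecutive intervals, called \emph{slots},
whose lengths are the sides of the squares in their given order. To each square we
assign an affine map $\chi$ of $[0,1]$ onto its slot. It is decreasing for the
tips $\beta_l(U)$ and for those steps for which $\phi(0,0)$ is the later endpoint.
Otherwise it is increasing.

\subsection*{The sponge}
We use three \emph{states} $\sA=0$, $\sS=1$, $\sB=2$. Let $\lambda=\eta/4$. For a
letter $a\in\{1,\dots,\ell\}$ and a state $q$ define the \emph{window}
\[
J_{a,q}=[c_{a,q}-\lambda,c_{a,q}+\lambda],\qquad c_{a,q}=\tfrac12+(5a+q)\eta.
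\]
The windows are disjoint. Every $J_{a,\sS}$ carries the straight pattern. For
$a\in\Sigma$ the windows $J_{a,\sA}$ and $J_{a,\sB}$ carry the writing patterns of
$u_a$ and $v_a$, and their tips get the states $\sA$ and $\sB$, respectively. The
windows $J_{\star,\sA}$ and $J_{\star,\sB}$ carry the branching pattern, in which
each $\alpha_l(U)$ gets state $\sA$ and each $\beta_l(U)$ gets state $\sB$. All
other squares get state $\sS$.

The maps defining $X$ have the form $(t,z)\mapsto(\psi_i(t),\phi_i(z))$, where
$\psi_i$ is increasing and affine. Put $I_i=\psi_i([0,1])$. There are three kinds
of indices $i$.
\begin{itemize}
\item For each window $J_{a,q}$ and each square $\phi(U)$ of its pattern, of state
$q'$ say, there is a \emph{main} index $i$ with $\phi_i=\phi$ and
\begin{equation}\label{e:psi}
\psi_i^{-1}(t)=\tfrac12+(t-c_{a,q})/\lambda+q'\eta.
\end{equation}
\item For each such $i$ the set $J_{a,q}\setminus I_i$ has two components. Each of
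them gives an index whose interval is the closure of the component and whose
square is the spare of $\phi(U)$.
\item Each component of the complement of the windows in $[0,1]$, together with
each square of the dust pattern, gives an index in the same way.
\end{itemize}
Let $\chi_i$ be the slot map of the square in question; a spare uses that of the
square it replaces. We call a main index a step or a tip if its square is one.
Let $r_i$ be the ratio of $\phi_i$, which is also that of $\chi_i$. Then
\begin{equation}\label{e:thin}
r_i\le1/b\le\eta/20\le|I_i|/2.
\end{equation}

For a finite sequence $\ii$ of indices define $\psi_\ii,\phi_\ii,\chi_\ii$ by
composition, and $I_\ii$, $r_\ii$ accordingly. For an infinite sequence $\omega$,
called an \emph{address}, let $t(\omega)$, $z(\omega)$ and $g(\omega)$ be the limits
of $\psi_{\omega|j}(0)$, $\phi_{\omega|j}(0,0)$ and $\chi_{\omega|j}(0)$. The
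attractor $X$ consists of the points $x(\omega)=(t(\omega),z(\omega))$. All
sections $Y_t$, $t\in[0,1]$, are nonempty, and
$\phi_\ii(Y_t)\subset Y_{\psi_\ii(t)}$. It follows that
\begin{equation}\label{e:lsc}
\lim_{t\to t(\omega)}\dist(z(\omega),Y_t)=0
\quad\text{if $t(\omega)$ is interior to every $I_{\omega|j}$.}
\end{equation}

Call $t\in(0,1)$ \emph{ordinary} if it is not an endpoint of any $I_\ii$. For such
$t$ the indices $i$ with $t\in I_i$ correspond bijectively to the slots of one
pattern, and their squares have disjoint interiors. Hence $X$ is a sponge, and the
rectangles $I_i\times\chi_i([0,1])$ tile the unit square. Let $\nu$ be the Bernoulli
measure on addresses with weights $|I_i|r_i$. By the tiling property,
\begin{equation}\label{e:leb}
\omega\mapsto(t(\omega),g(\omega))\text{ maps $\nu$ to the Lebesgue measure on }[0,1]^2.
\end{equation}
For ordinary $t$ let $\nu_t$ be the probability measure on $\{\omega:t(\omega)=t\}$
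that gives mass $r_\ii$ to the cylinder of $\ii$ whenever $t\in I_\ii$. Then
$\nu=\int_0^1\nu_t\,dt$. Let $\mu$ be the image of $\nu$ on $X$, and $\mu_t$ the
image of $\nu_t$ on $Y_t$.

\begin{lemma}\label{l:reg}
With these measures, $X$ is Ahlfors $2$-regular and $Y_t$ is Ahlfors $1$-regular
for every ordinary $t$.
\end{lemma}

\begin{proof}
Given $r$, consider the minimal sequences $\ii$ with $t\in I_\ii$ and
$r_\ii\le r/3$. Their squares cover $Y_t$, have disjoint interiors and have sides
comparable to $r$. Hence $r\lesssim\mu_t(B(z,r))\lesssim r$ for $z\in Y_t$, and
integration gives $\mu(B(x,r))\lesssim r^2$. Now let $\ii$ be the shortest prefix
of an address $\omega$ with $r_\ii\le r/3$. Since $|I_\ii|\ge r_\ii$, there is an
interval $I\subset I_\ii$ of length $r_\ii$ containing $t(\omega)$. The ball
$B(x(\omega),r)$ contains $I\times\phi_\ii(U)$, whose measure is at least
$r_\ii^2\gtrsim r^2$.
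\end{proof}

The pieces of a self-affine set cannot remember their states: a square of any
state is subdivided by every pattern for suitable $t$. The only control we shall
need is the following consequence of the choice of the numbers $c_{a,q}$.
\begin{equation}\label{e:sync}
\begin{minipage}{0.85\textwidth}
If both $t$ and $t+2\eta$ lie in windows, then these windows are $J_{a,\sA}$ and
$J_{a,\sB}$, with the same letter $a$.
\end{minipage}
\end{equation}
Indeed, if the windows are $J_{a,q}$ and $J_{a',q'}$, then $5(a'-a)+q'-q=2$.

\section{Sponges that can be mapped onto a square}\label{s:can}

In this section we assume that $\M$ halts on finitely many inputs, and we take
$N$ from Lemma~\ref{l:words}(b). We shall show that $(t,g)$ is a Lipschitz function
of $(t,z)$ on a set of positive measure. First we look at the points where paths
enter and leave $U$.

\begin{lemma}\label{l:ends}
For every address $\omega$, with $z=(z_1,z_2)=z(\omega)$ and $g=g(\omega)$, we have
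\begin{gather}
|z|\lesssim\min(z_1,z_2),\label{e:cone}\\
g\lesssim|z|,\qquad 1-g\lesssim|z-(1,1)|,\qquad g\lesssim|z-e|,\label{e:ends}\\
|z-p|\lesssim1-z_1\quad\text{if $\omega_1$ is one of the two steps at $p$.}\label{e:p}
\end{gather}
\end{lemma}

\begin{proof}
By (P2), the only square that meets the left or the bottom side of $U$ is the
first step of the straight pattern. For it both $\phi$ and $\chi$ are
multiplication by $\sigma$. If $\omega$ starts with exactly $j\le\infty$ such
indices, then $g\le\sigma^j$, $|z|\le2\sigma^j$ and $\min(z_1,z_2)\gtrsim\sigma^j$.
This proves \eqref{e:cone} and the first part of \eqref{e:ends}. The second part
follows in the same way, since only the last step of the straight pattern contains
$(1,1)$. A square that contains $e$ is a first step with $\phi(0,0)=e$ and
$\chi(0)=0$, so the third part follows from the first. Finally, both steps at $p$
have $\phi(0,0)=p$, so \eqref{e:p} follows from \eqref{e:cone}.
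\end{proof}

The next lemma deals with two tips that face each other. This is the only place
where the assumption on $\M$ is used.

\begin{lemma}\label{l:pair}
Suppose that $t(\omega')=t(\omega)+2\eta$, and let
$d=|z(\omega)-RH_{v_*}(z(\omega'))|$. Then $1-g(\omega)\lesssim d$ and
$1-g(\omega')\lesssim d$.
\end{lemma}

\begin{proof}
Call an index a \emph{writing tip} if it is the tip of a writing pattern. Its slot
is the last one, and its slot map fixes $1$.

Suppose that the first $j$ indices of both $\omega$ and $\omega'$ are writing tips.
By \eqref{e:sync}, \eqref{e:psi} and induction, they belong to the windows
$J_{a_1,\sA},\dots,J_{a_j,\sA}$ and $J_{a_1,\sB},\dots,J_{a_j,\sB}$ for one word
$w=a_1\dots a_j$, and $t(\theta^j\omega')=t(\theta^j\omega)+2\eta$. Take the largest
such $j$ for which $w$ is consistent. If there is no largest one, then
$g(\omega)=g(\omega')=1$ and we are done. Put $u=u(w)$, $v=v(w)$ and
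$\rho=b^{-|v|}$. By Lemma~\ref{l:words}(a) we have $|u|<|v|$. The number $d$ is
the distance between
\[
z=H_u(z(\theta^j\omega))\quad\text{and}\quad z'=RH_v(z(\theta^j\omega')),
\]
which lie on opposite sides of the line $z_1=1$.

We claim that $\rho\lesssim d$. This is clear if the square of $\omega_{j+1}$ or of
$\omega'_{j+1}$ misses the right side of $U$. Otherwise both are main indices, and
by \eqref{e:sync} they belong to $J_{a,\sA}$ and $J_{a,\sB}$ for some $a$. If
$a\in\Sigma$, then both are writing tips by (P2). So $wa$ is not consistent, and
\eqref{e:digits} gives $d\ge b^{-|v(wa)|}\gtrsim\rho$. If $a=\star$, then both are
steps at $p$, and \eqref{e:p} gives $|z-H_u(p)|\lesssim d$ and
$|z'-H_v(p)|\lesssim d$. Now $H_u(p)$ does not change if we append $|v|-|u|$ zeros
to $u$, and the resulting word differs from $v$ by Lemma~\ref{l:words}(a). So
$|H_u(p)-H_v(p)|\ge\rho$ by \eqref{e:digits}, and the claim follows.

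The claim implies that $1-g(\omega')\le b^{|v_*|}\rho\lesssim d$. Since
$|z'-H_v(p)|\le2\rho$, it also implies that
\begin{equation}\label{e:near}
|z-H_v(p)|\lesssim d.
\end{equation}

To estimate $g(\omega)$, suppose that $\omega$ starts with exactly $m$ writing
tips. We may assume that $m<\infty$, as otherwise $g(\omega)=1$. Then
$\phi_{\omega|m}=H_\zeta$ for a word $\zeta$, and $1-g(\omega)\le b^{-|\zeta|}$. So
it is enough to show that $b^{-|\zeta|}\lesssim d$.

If $|\zeta|>|v|-N$, this follows from the claim. If $|\zeta|\le|v|-N$ and $\zeta$
is not a prefix of $v$, it follows from \eqref{e:digits} and \eqref{e:near}. In the
remaining case $v=\zeta\xi$, and by Lemma~\ref{l:words}(b) one of the first $N$
letters of $\xi$ is nonzero. The point $p'=H_\xi(p)$ lies on the right side of $U$
and satisfies
\[
b^{-N}\le|p'-p|\le1/100.
\]
Let $y=(y_1,y_2)=z(\theta^m\omega)$. By \eqref{e:near} we have
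$b^{-|\zeta|}|y-p'|\lesssim d$, so we need $|y-p'|\gtrsim1$. The index
$\omega_{m+1}$ is not a writing tip. By (P2), its square misses the right side of
$U$, or is the last step of the straight pattern, or is a step at $p$. In the
first two cases the bound is clear. In the third case \eqref{e:p} gives
$|y-p|\lesssim1-y_1\le|y-p'|$, and hence $b^{-N}\le|p'-p|\lesssim|y-p'|$.
\end{proof}

\begin{lemma}\label{l:fibre}
If $t(\omega)=t(\omega')$ is ordinary, then
$|g(\omega)-g(\omega')|\lesssim|z(\omega)-z(\omega')|$.
\end{lemma}

\begin{proof}
Deleting a common prefix multiplies both sides by the same factor and keeps the
first coordinate ordinary. So we may assume that $\omega_1\ne\omega'_1$. Write
$z,z',g,g'$ for the four values. If the squares of $\omega_1$ and $\omega'_1$ are
disjoint, then $|z-z'|\gtrsim1$. Otherwise they are main indices of the same
window, and they form a pair or a joint.

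Suppose they form a pair, say $\phi_{\omega_1}=\alpha_l$ and
$\phi_{\omega'_1}=\beta_l$. Then $\chi_{\omega_1}(1)=\chi_{\omega'_1}(1)$, and
$t(\theta\omega')=t(\theta\omega)+2\eta$ by \eqref{e:psi}. So we can apply
Lemma~\ref{l:pair} to $\theta\omega$ and $\theta\omega'$.

Suppose they form a joint at the point $y$ of the path. For each of the two
squares, $y$ is the image of $(0,0)$, $(1,1)$ or $e$, and its slot map sends $0$,
$1$ or $0$, respectively, to the common endpoint of the two slots. So
\eqref{e:ends} gives
\[
|g-g'|\lesssim|z-y|+|z'-y|.
\]
It remains to bound one of these two terms by a multiple of $|z-z'|$. If the
squares are steps of the same segment, they lie in opposite quadrants at $y$, and
this is clear. Otherwise one of them, say the first, is a step with
$\phi(0,0)=y$, and the line of one of its sides through $y$ separates it from the
other square. Then $|z-y|\lesssim|z-z'|$ by \eqref{e:cone}.
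\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in case \textup{(i)}]
For ordinary $t$, Lemma~\ref{l:fibre} shows that $z(\omega)\mapsto g(\omega)$ is a
well-defined Lipschitz function on $Y_t$. It maps $\mu_t$ to the Lebesgue measure
on $[0,1]$, so its image is $[0,1]$.

To compare different sections, we discard the points that are close to the ends
of the boxes. Let $B_\ii$ be the closed $r_\ii$-neighbourhood of
$\partial I_\ii\times\phi_\ii(U)$. By Lemma~\ref{l:reg} and \eqref{e:thin},
\[
\sum_{|\ii|=j}\mu(B_\ii)\lesssim\sum_{|\ii|=j}r_\ii^2
\le2^{-j}\sum_{|\ii|=j}|I_\ii|r_\ii=2^{-j}.
\]
Hence for a suitable $j_0$ the set
\[
\Omega=\{\omega: t(\omega)\text{ is ordinary and }x(\omega)\notin B_\ii
\text{ whenever }|\ii|\ge j_0\}
\]
has positive $\nu$-measure.

Let $\omega,\omega'\in\Omega$ and $d=|x(\omega)-x(\omega')|$. We show that
$|g(\omega)-g(\omega')|\lesssim d$. This is trivial if
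$d\ge\min_{|\ii|=j_0}r_\ii$, and it follows from Lemma~\ref{l:fibre} if $d=0$.
Otherwise let $\ii$ be the longest prefix of $\omega'$ with $r_\ii>d$. Then
$|\ii|\ge j_0$ and $r_\ii\lesssim d$. We have $t(\omega)\in I_\ii$, since otherwise
an endpoint of $I_\ii$ would lie between $t(\omega)$ and $t(\omega')$, and
$x(\omega)$ would be in $B_\ii$. So there is an address $\omega''$ with prefix
$\ii$ and $t(\omega'')=t(\omega)$. By Lemma~\ref{l:fibre},
\[
|g(\omega)-g(\omega')|\le|g(\omega)-g(\omega'')|+r_\ii
\lesssim|z(\omega)-z(\omega'')|+r_\ii\le d+3r_\ii\lesssim d.
\]

Thus $x(\omega)\mapsto(t(\omega),g(\omega))$ is well defined and Lipschitz on
$x(\Omega)$. Extend it to a Lipschitz map $f:X\to\R^2$. By \eqref{e:leb} the
compact set $f(X)$ has positive area. By the theorem of Preiss (see
\cite{ACP,Mat}), every planar set of positive measure has a Lipschitz map onto a
square. So $X$ has one too, and we take its product with the identity of
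$[0,1]^{k-2}$.
\end{proof}

\section{Sponges all of whose Lipschitz images are null}\label{s:cannot}

In this section we assume that $\M$ halts on infinitely many inputs. We first
find approximate ternary trees in some special sections.

For a sequence $\ba=a_1a_2\dots$ of letters from $\Sigma\cup\{\star\}$ let
$\tau(\ba)=\frac12+5\eta\sum_{j\ge1}a_j\lambda^{j-1}$. Given also a state $q_0$,
consider the addresses $\omega$ that consist of main indices and in which
$\omega_j$ belongs to the window $J_{a_j,q_{j-1}}$, where $q_j$ denotes the state
of $\omega_j$ for $j\ge1$. Let $Y(q_0,\ba)$ be the set of the corresponding points
$z(\omega)$. By \eqref{e:psi}, these addresses satisfy
$t(\theta^j\omega)=\tau(\theta^j\ba)+q_j\eta\in[\frac12,\frac34]$ for all $j\ge0$. So
\eqref{e:lsc} gives
\begin{equation}\label{e:special}
\lim_{t\to\tau(\ba)}\dist(z,Y_t)=0\qquad(z\in Y(\sA,\ba)).
\end{equation}
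The set $Y(\sS,\ba)$ is always the diagonal of $U$. Therefore $Y(q,\ba)$ contains
the paths of the pattern of $J_{a_1,q}$. It also contains
$\phi(Y(q',\theta\ba))$ for each tip $\phi(U)$ of state $q'$ in this pattern.

A set is \emph{$\delta$-connected} if any two of its points can be joined by a
finite sequence in the set with jumps of size at most $\delta$.

\begin{lemma}\label{l:tree}
For every integer $K\ge1$ there are a sequence $\ba$ with $a_1=\star$, a number
$0<\delta\le1/20$ and a $\delta$-connected set $Z$ with
$o\in Z\subset Y(\sA,\ba)\cap Q$, such that the following holds. For every
$1$-Lipschitz function $f:Z\to\R$ there are $c\in\R$ and $K$ points of $Z$, with
mutual distances greater than $\delta$, at which $|f-c|<\delta$.
\end{lemma}

\begin{proof}
For $K=1$ take $Z=\{o\}$. Suppose that $\ba,\delta,Z$ work for $K$. Choose $m$ with
$2b^{-m}\le\delta$, take $w$ from Lemma~\ref{l:words}(c), and write $u=u(w)$,
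$v=v(w)$. Let $\ba'$ be the concatenation of $\star$, $w$ and $\ba$. The maps
$\Phi_l=\alpha_lH_u$ have ratio $r=b^{-1-|u|}$. Put $\delta'=r\delta$.

By following the writing patterns of the letters of $w$, we see that
$Y(\sA,\ba')$ contains, for $l=1,2,3$,
\begin{itemize}
\item a path from $e_l$ to $\Phi_l(e)$,
\item a path from $\beta_l(e)$ to $\alpha_lRH_v(e)$, and
\item the set $\Phi_l(Y(\sA,\ba))$, which contains $\Phi_l([e,p]\cup[p,o]\cup Z)$.
\end{itemize}
Since $u0^m$ is a prefix of $v$, we have
$|\Phi_l(p)-\alpha_lRH_v(e)|\le2rb^{-m}\le\delta'$. Let $T$ be the union of the six
paths above, the three segments $\Phi_l([e,p])$, and the paths of the branching
pattern from $o$ onwards. Then $T$ is $\delta'$-connected. Put
\[
Z_l=\Phi_l([p,o]\cup Z),\qquad Z'=T\cup Z_1\cup Z_2\cup Z_3.
\]
Each $Z_l$ is $\delta'$-connected and meets $T$. So $Z'$ is $\delta'$-connected,
and $o\in Z'\subset Q$.

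Let $f$ be $1$-Lipschitz on $Z'$. By rescaling the induction hypothesis, for each
$l$ we get a number $c_l$ and $K$ points of $\Phi_l(Z)$, more than $\delta'$ apart,
at which $|f-c_l|<\delta'$. Let $c_l$ be the middle one of the three numbers, and
let $W$ be the union of $T$ and the two sets $Z_{l'}$, $l'\ne l$. The set $W$ is
$\delta'$-connected, and it has a point with $f<c_l+\delta'$ and a point with
$f>c_l-\delta'$. Hence it has a point with $|f-c_l|<\delta'$. Now $W$ meets the
interior of $\Phi_l(U)$ only in $\Phi_l([e,p])$. By \eqref{e:Q}, the new point is
at distance at least $r/10>\delta'$ from $\Phi_l(Z)$. This gives $K+1$ points.
\end{proof}

We say that a map $F$ is \emph{$K$-regular} on a set $T$ if for no $r>0$ does it
map $K$ points of $T$ with mutual distances greater than $r$ into an open ball of
radius $r$. This is a form of the regularity of David and Semmes \cite{DS}. It is
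preserved when the domain and the range are rescaled by the same factor. It also
passes to limits, as the inequalities are strict: if $1$-Lipschitz maps $F_m$
converge to $F$, each $F_m$ is $K$-regular on $T_m$, and $\dist(x,T_m)\to0$ for all
$x\in T$, then $F$ is $K$-regular on $T$.

The next lemma is essentially known \cite{DS}, and we include its short proof.

\begin{lemma}\label{l:DS}
Let $X'$ be Ahlfors $k$-regular with measure $\mu'$, and let $f:X'\to\R^k$ be a
Lipschitz map whose image has positive Lebesgue measure. Then for some $K$ the map
$f$ is $K$-regular on a compact set $E$ with $\mu'(E)>0$.
\end{lemma}

\begin{proof}
The Hardy--Littlewood maximal function of the image of $\mu'$ is finite almost
everywhere in $\R^k$. So for some $C$ the compact set
\[
E=\{x\in X':\mu'(f^{-1}(B(f(x),r)))\le Cr^k\text{ for all }r>0\},
\]
defined with open balls, has an image of positive measure. Hence $\iH^k(E)>0$ and
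$\mu'(E)>0$. Suppose that $K\ge2$ points $x_1,\dots,x_K\in E$ are more than $r$
apart and are mapped into a ball of radius $r$. The balls $B(x_j,r/2)$ are disjoint
and are mapped into $B(f(x_1),(2+L)r)$, where $L$ is the Lipschitz constant of $f$.
Each has measure at least a constant times $r^k$, so $K$ is bounded.
\end{proof}

We shall use the following standard consequence of the density theorem. If $E$ is
a Borel subset of an Ahlfors regular set $X'$, then almost every $x\in E$ satisfies
\begin{equation}\label{e:dens}
\dist(y,E)/|y-x|\to0\qquad\text{as }y\to x,\ y\in X'.
\end{equation}

Call an address \emph{rich} if every finite sequence of indices occurs in it. If
$\omega$ is rich, then every point of $[0,1]$ is a limit point of the sequence
$t(\theta^j\omega)$. Call $t$ \emph{typical} if it is ordinary and $\nu_t$-almost
every address is rich. Since $\nu$-almost every address is rich, almost every $t$
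is typical.

\begin{lemma}\label{l:product}
Let $k\ge1$, let $t$ be typical, and let $E\subset Y_t$ be compact with
$\mu_t(E)>0$. Then for no $K$ is a $1$-Lipschitz map
$F:\R^{k-1}\times\R^2\to\R^k$ $K$-regular on $\R^{k-1}\times E$.
\end{lemma}

\begin{proof}
Suppose that $F$ is $K$-regular there, and take $\ba,\delta,Z$ from
Lemma~\ref{l:tree}. By the theorems of Rademacher and Fubini there is an
$s_0\in\R^{k-1}$ at which $F(\cdot,z)$ is differentiable for $\mu_t$-almost every
$z$. Denote the derivative by $L(z)$. By the theorems of Lusin and Egorov we may
shrink $E$ so that $L$ is continuous on $E$ and the differentiability is uniform
in $z\in E$. (For $k=1$ this step is void.)

Choose a rich $\omega$ with $t(\omega)=t$ such that $z_0=z(\omega)\in E$ satisfies
\eqref{e:dens} in $Y_t$. Choose $j_m\to\infty$ with
$t(\theta^{j_m}\omega)\to\tau(\ba)$, and let $\Phi_m=\phi_{\omega|j_m}$ have ratio
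$\rho_m$. After passing to a subsequence, the $1$-Lipschitz maps
\[
G_m(s,z)=\bigl(F(s_0+\rho_ms,\Phi_m(z))-F(s_0,z_0)\bigr)/\rho_m
\]
converge locally uniformly to a map $G$. Let $z\in Z$. By \eqref{e:special} we
have $\dist(z,\Phi_m^{-1}(Y_t))\to0$, so by \eqref{e:dens} there are points
$z_m\to z$ with $\Phi_m(z_m)\in E$. Hence $G$ is $K$-regular on
$\R^{k-1}\times Z$. Since $\Phi_m(z_m)\to z_0$, we also get
\[
G(s,z)=G(0,z)+L(z_0)s\qquad(s\in\R^{k-1},\ z\in Z).
\]

A $K$-regular map is not constant on a line, so $L(z_0)$ is injective. Let
$\mathbf n\in\R^k$ be a unit normal to its range. Apply Lemma~\ref{l:tree} to
$f(z)=\langle G(0,z),\mathbf n\rangle$ to get a number $c$ and $K$ points of $Z$.
For each of these points $z$ there is an $s$ with $G(s,z)=f(z)\mathbf n$. The
resulting $K$ points $(s,z)$ are more than $\delta$ apart, and $G$ maps them into
the open ball $B(c\mathbf n,\delta)$. This is a contradiction.
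\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in case \textup{(ii)}]
We may assume that every Lipschitz map below is defined on the whole Euclidean
space and is $1$-Lipschitz. For typical $t$ the statement about $Y_t$ follows from
Lemmas~\ref{l:DS} and~\ref{l:product} with $k=1$.

Let $k\ge2$ and $X'=X\times[0,1]^{k-2}$, and suppose that $f(X')\subset\R^k$ has
positive measure. Take $K$ and $E$ from Lemma~\ref{l:DS}. Choose a point
$x_0=(t(\omega),z(\omega),y)\in E$ satisfying \eqref{e:dens}, with $\omega$ rich and
$y\in(0,1)^{k-2}$. Fix a typical $t_0$ and choose $j_m\to\infty$ with
$t(\theta^{j_m}\omega)\to t_0$. Put $\ii_m=\omega|j_m$ and $\rho_m=r_{\ii_m}$. For
$s=(s',s'')\in\R\times\R^{k-2}$ and $z\in\R^2$ let
\[
\Lambda_m(s,z)=\bigl(t(\omega)+\rho_ms',\ \phi_{\ii_m}(z),\ y+\rho_ms''\bigr).
\]
This is a similarity of ratio $\rho_m$. For fixed $s$, \eqref{e:thin} gives
\[
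t_m:=\psi_{\ii_m}^{-1}(t(\omega)+\rho_ms')
=t(\theta^{j_m}\omega)+s'\rho_m/|I_{\ii_m}|\to t_0.
\]
For large $m$ we have $\Lambda_m(\{s\}\times Y_{t_m})\subset X'$. Therefore, by
\eqref{e:lsc} and \eqref{e:dens},
\[
\dist\bigl((s,z),\Lambda_m^{-1}(E)\bigr)\to0
\qquad\text{for all }(s,z)\in\R^{k-1}\times Y_{t_0}.
\]
A subsequence of the maps $(f\circ\Lambda_m-f(x_0))/\rho_m$ converges locally
uniformly. Its limit is $1$-Lipschitz and $K$-regular on $\R^{k-1}\times Y_{t_0}$,
which contradicts Lemma~\ref{l:product}.
\end{proof}

\section{Undecidability and transfinite Hausdorff dimension}\label{s:cor}

Recall that a property of finite objects is $\Sigma^0_2$ if it can be written as
$\exists L\,\forall m\,P$, where $L,m$ range over the positive integers and $P$ is
decidable. It is \emph{$\Sigma^0_2$-complete} if, in addition, every $\Sigma^0_2$
property reduces to it by a computable map. Such a property is undecidable, and it
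cannot be written in the form $\forall\exists$. Halting on only finitely many
inputs is a $\Sigma^0_2$-complete property of Turing machines
\cite[Chapter IV]{Soa}. The following result contains Theorem~\ref{t:undec}.

\begin{theorem}\label{t:complete}
Let $2\le k<n$. Having a Lipschitz map onto $[0,1]^k$ is a $\Sigma^0_2$-complete
property of sponges in $\R^n$, and the reductions can be chosen to produce only
Ahlfors $k$-regular sponges.
\end{theorem}

\begin{proof}
The reductions come from Theorem~\ref{t:main}, since
$X\times[0,1]^{k-2}\times\{0\}^{n-k-1}$ is an Ahlfors $k$-regular sponge in $\R^n$.

Conversely, let $X'$ be any sponge, and use the maximum norms. Taking images of a
fixed point of one of its maps, we can compute finite $2^{-m}$-dense sets
$X_m\subset X'$ of rational points. By extending the coordinate functions and
using the Arzel\`a--Ascoli theorem, we see that $X'$ has an $L$-Lipschitz map onto
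$[0,1]^k$ if and only if for every $m$ there is an $L$-Lipschitz map
$X_m\to[0,1]^k$ with $L2^{-m}$-dense image. For given $L$ and $m$ this is a
first-order statement about the ordered field of reals, so it is decidable by
Tarski's theorem.
\end{proof}

In \cite{KMZ} set theory enters through spaces that are not analytic. The next
corollary shows that the axioms matter even for self-affine sets.

\begin{corollary}\label{c:zfc}
One can write down an Ahlfors $2$-regular sponge $X\subset\R^3$ for which ZFC
proves that $X$ has a Lipschitz map onto a square if and only if ZFC is consistent.
Thus, if ZFC is consistent, such a map exists, but this is not provable in ZFC.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to a machine that halts on input $m$ exactly when ZFC
has a proof of a contradiction of length at most $m$. Then use G\"odel's second
incompleteness theorem.
\end{proof}

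The \emph{transfinite Hausdorff dimension} $\tHD(X')$ of Urba\'nski \cite{Urb} is
the supremum of the transfinite small inductive dimensions $\ind Z$ of the metric
spaces $Z$ that are Lipschitz images of subsets of $X'$. For compact spaces of
finite Hausdorff dimension it was determined in \cite{KMZ}, with one exception: if
the Hausdorff dimension is an integer $k$, then $\tHD$ is either $k$ or $k-1$. This
ambiguity cannot be resolved effectively.

\begin{corollary}\label{c:thd}
Let $2\le k<n$. No algorithm decides whether the transfinite Hausdorff dimension
of an Ahlfors $k$-regular sponge in $\R^n$ is $k$ or $k-1$.
\end{corollary}

\begin{proof}
Let $X'=X\times[0,1]^{k-2}$ be as in Theorem~\ref{t:main}. In case (i) we have
$\tHD(X')=k$. In case (ii), let $(Z,d)$ be a Lipschitz image of a subset of $X'$. We
have to show that $\ind Z\le k-1$. Since Lipschitz maps into $\R^k$ can be
extended, all Lipschitz images of $Z$ in $\R^k$ are null. Take a dense sequence
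$(z_j)$ in $Z$ in which each term is repeated infinitely often, and independent
radii $\rho_j$ uniformly distributed in $(0,1)$. Almost surely the open balls
$B(z_j,\rho_j)$ form a base. Each map
$z\mapsto(d(z,z_{j_1}),\dots,d(z,z_{j_k}))$ has a null image, so almost surely no
$k$ of these balls have a common boundary point. A space with such a base has
$\ind\le k-1$. This follows by induction on $k$, because on the boundary of one
member the traces of the others form a base with the same property for $k-1$.
\end{proof}

\section{Questions for further research}

1. For $k=1$ Theorem~\ref{t:main} concerns typical sections of sponges, and not
sponges themselves. Is it decidable whether a sponge has a Lipschitz map onto a
segment? Does every self-affine set of positive length have one?

2. Our construction relies on \eqref{e:thin}, which makes the instructions locally
constant at the scale where they act. Self-similar sets have no such coordinate.
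Does every self-similar set $X\subset\R^n$ with $\iH^k(X)>0$ have a Lipschitz map
onto $[0,1]^k$?

\end{document}
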